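# All stationary modes, and the selection of attractors, in linearly coupled pairs of $\mathcal{PT}$-invariant dimers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the straight- and cross-coupled bi-dimers with linear and cubic gain and loss introduced by Li, Kevrekidis and Malomed. All stationary modes of both systems are obtained in closed parametric form, for all parameter values. They include families that break both the spatial and the $\mathcal{PT}$ symmetry, and in the straight-coupled system some of these are attractors. Exact stability criteria are derived for the symmetric and antisymmetric modes, and extend to cubes and lattices of dimers. Without the Kerr term, the cross-coupled system has at most one stationary attractor, and the state previously reported to be stable is a saddle. Every unbounded solution blows up in finite time. At large gain, almost every other solution converges to an explicitly known mode.

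## I. Introduction

Waveguide arrays with balanced gain and loss are the standard optical realization of parity-time ($\mathcal{PT}$) symmetry [2]. Their building blocks are oligomers, such as dimers, quadrimers and plaquettes [3–5]. For a quadrimer with linear gain and loss, the $\mathcal{PT}$-invariant modes were reduced to a polynomial of degree eight [4]. Square lattices were analyzed at weak coupling [6], and finite chains were proved to have no finite-time blowup [7].

Balanced *nonlinear* gain and loss were introduced in Ref. [8], where a single dimer was shown to support $\mathcal{PT}$-broken modes. Its stationary states were analyzed further in Ref. [9]. Collapse in lattices with uniform nonlinear gain was studied in Ref. [10].

Li, Kevrekidis and Malomed [1] coupled two such dimers in two ways. They obtained several spatially symmetric and antisymmetric branches analytically and four more branches numerically. Stability and evolution were computed for one choice of the couplings, with no Kerr term. They left open whether the cross-coupled system has further symmetry-breaking branches, and proposed lattices and cubes as the next step. We know of no later solution of these problems.

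The aim of this work is to solve the existence problem of Ref. [1] completely, and to put the stability and evolution of the modes on a rigorous footing. No numerical computation is used. Decimal values are either quoted from Ref. [1] or evaluated from closed formulas.

Section II sets up the models and treats the features that they share. Sections III and IV classify the modes of the straight- and cross-coupled bi-dimers and analyze their stability. Section V deals with the evolution, and Section VI lists what remains open.

## II. Formulation of the models

### A. Equations and terminology

Consider $N$ dimers with fields $\psi_A,\psi_B\in\mathbb C^N$:
$$
\begin{aligned}
i\dot\psi_A&=(i\gamma_0-i\gamma_2|\psi_A|^2+\chi|\psi_A|^2)\psi_A+K\psi_B+L\psi_A,\\
i\dot\psi_B&=(-i\gamma_0+i\gamma_2|\psi_B|^2+\chi|\psi_B|^2)\psi_B+K\psi_A+L\psi_B.
\end{aligned}\tag{1}
$$
The nonlinearity acts site by site, $\gamma_0,\gamma_2>0$, and $K,L$ are commuting real symmetric matrices. For $N=2$, let $\Sigma$ exchange the two dimers. The models of Ref. [1] are
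$$
\text{straight: }K=k_1,\ L=k_2\Sigma;\qquad \text{cross: }K=k_1+k_2\Sigma,\ L=0.
$$
Sign changes of the fields allow us to take $k_1,k_2>0$. After rescaling the amplitudes, we may set
$$
\gamma_2=\cos\varphi,\qquad \chi=\sin\varphi,\qquad g=\gamma_0/\gamma_2,\qquad \nu=\chi-i\gamma_2.
$$
In the original units $g=\gamma_0\sqrt{1+\chi^2/\gamma_2^2}$, so $g=\gamma_0$ when $\chi=0$.

A stationary mode is a nonzero solution $(\psi_A,\psi_B)=e^{-i\omega t}(A,B)$, considered up to a common phase. With $u_j=|A_j|^2$, $v_j=|B_j|^2$ and $f(s)=\omega-i\gamma_0-\nu s$, it obeys
$$
f(u_j)A_j=(KB+LA)_j,\qquad \overline{f(v_j)}B_j=(KA+LB)_j.\tag{2}
$$
We write $P_A=\sum u_j$, $P_B=\sum v_j$, $Z_j=u_j-v_j$ and $S_j=u_j+v_j$.

To study stability, put $\psi_A=e^{-i\omega t}a$, $\psi_B=-\nu e^{-i\omega t}b$ and $\Omega=\omega-\chi g$. Then
$$
\begin{aligned}
\dot a&=e^{i\varphi}[(g-|a|^2)a+Kb]+i(\Omega-L)a,\\
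\dot b&=-e^{-i\varphi}[(g-|b|^2)b+Ka]+i(\Omega-L)b.
\end{aligned}\tag{3}
$$
A mode is an *attractor* if it is asymptotically stable up to its phase. This holds if it is *exponentially stable*, meaning that the zero eigenvalue due to the phase is simple and all others have $\operatorname{Re}\lambda<0$. It is *exponentially unstable* if some eigenvalue has $\operatorname{Re}\lambda>0$. The linearization has trace $-4\gamma_2(P_A-P_B)$, so all modes with $P_A<P_B$ are exponentially unstable.

Both bi-dimers are invariant under $(\psi_A,\psi_B)(t)\mapsto(\Pi\bar\psi_B,\Pi\bar\psi_A)(-t)$, for $\Pi=1$ and for $\Pi=\Sigma$. A mode is *$\mathcal{PT}$-invariant* if $B=e^{i\alpha}\Pi\bar A$ for one of these $\Pi$, and *$\mathcal{PT}$-broken* otherwise. A $\mathcal{PT}$-invariant mode is never an attractor: by reversibility it would also be stable backward in time, and then no other orbit could converge to it.

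### B. Uniform modes and their spectra

Let $\xi\in\{\pm1\}^N$ satisfy $K\xi=\kappa\xi$ and $L\xi=\ell\xi$. We call a mode with $A,B\propto\xi$ *uniform*. For $N=2$ these are the symmetric and antisymmetric modes. Equations (2) reduce to a single dimer and give $(u-v)[f(u+v)-\ell]=0$. As in Refs. [8, 9], there are two types:

1. $\mathcal{PT}$-invariant modes, with $u=v$ and $|f(u)-\ell|=|\kappa|$.
2. $\mathcal{PT}$-broken modes, which exist for $g>2|\kappa|$:
$$
u=\tfrac12(g+Z),\quad v=\tfrac12(g-Z),\quad Z^2=g^2-4\kappa^2,\quad \Omega=\ell,\quad a_j\bar b_j=-\kappa.\tag{4}
$$

Since $\xi_j^2=1$, the linearization splits into sectors along the common eigenvectors of $K$ and $L$. Let a sector have eigenvalues $\kappa',\ell'$, and put
$$
\epsilon=\ell'-\ell,\qquad \delta=\kappa'^2-\kappa^2.
$$

**Type 1.** Let $\beta=b_j/a_j$ and $z=e^{i\varphi}(u+\kappa\beta)+i\epsilon$. Write the perturbations of the dimer amplitudes $a_0,b_0$ as $a_0p$ and $b_0\bar r$. Then
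$$
\tfrac{d}{dt}(p\pm r)=-z(p\mp r)-e^{i\varphi}(u\pm\kappa'\beta)\,\overline{(p\mp r)}.
$$
Thus $\lambda^2$ is an eigenvalue of the product of two real $2\times2$ matrices, and
$$
\lambda^4-2(\operatorname{Re}z^2+u^2-\kappa'^2)\lambda^2+\Delta_+\Delta_-=0,\qquad \Delta_\pm=|z|^2-|u\pm\kappa'\beta|^2.\tag{5}
$$

**Type 2, with $Z>0$.** Take $a_0,b_0$ real and write their perturbations as $e^{i\varphi/2-\gamma_2Zt}p$ and $e^{-i\varphi/2-\gamma_2Zt}r$. With $\alpha_\pm=\epsilon\pm\chi Z$,
$$
\dot p=-i\alpha_+p-u\bar p+\kappa'r,\qquad \dot r=-i\alpha_-r+v\bar r-\kappa'p.
$$
For $\Lambda=\lambda+\gamma_2Z$, the characteristic equation is biquadratic:
$$
(\Lambda^2+\alpha_+^2-u^2)(\Lambda^2+\alpha_-^2-v^2)+2\kappa'^2(\Lambda^2-uv-\alpha_+\alpha_-)+\kappa'^4=0.
$$
In terms of $\mu=\lambda(\lambda+2\gamma_2Z)$ it reads $\mu^2+c_1\mu+c_0=0$, where
$$
\begin{aligned}
c_1&=Z^2+2\epsilon^2+2\delta,\\
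c_0&=(\epsilon^2+\delta)(Z^2+\epsilon^2+\delta)+\delta Z^2-4\epsilon^2(\kappa'^2+\chi^2Z^2)+2\epsilon\chi gZ^2.
\end{aligned}\tag{6}
$$
The sector of $\xi$ itself gives $\lambda=0,\,-2\gamma_2Z,\,-Ze^{\pm i\varphi}$. The two values of $\lambda$ belonging to a given $\mu$ have negative real parts exactly when $(\operatorname{Im}\mu)^2<-4\gamma_2^2Z^2\operatorname{Re}\mu$. Hence the mode is exponentially stable if and only if every other sector satisfies
$$
c_1>0,\qquad c_0>0,\qquad 4c_0-c_1^2<8\gamma_2^2Z^2c_1.\tag{7}
$$

### C. Nonuniform $\mathcal{PT}$-invariant modes

Let $N=2$ and choose the phase so that $B=\Pi\bar A$. Write $A_{1,2}=r_+e^{i\theta_+}\pm r_-e^{i\theta_-}$ with $r_\pm>0$, and let $\theta=\theta_+-\theta_-$. Let $\kappa_\pm,\ell_\pm$ be the eigenvalues of $K\Pi$ and $L$ on $(1,\pm1)$, and set $h_\pm=\ell_\pm+\kappa_\pm e^{-2i\theta_\pm}$. The sum and difference of the two $A$-equations in (2) are
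$$
\omega-i\gamma_0=\nu\left[r_\pm^2+(2+e^{\mp2i\theta})r_\mp^2\right]+h_\pm.\tag{8}
$$
They are compatible exactly when
$$
2\cos^2\theta\,(r_+^2-r_-^2)+i\sin2\theta\,(r_+^2+r_-^2)=(h_+-h_-)/\nu.\tag{9}
$$
All these modes are therefore obtained by choosing the two phases, solving the *linear* equation (9) for positive $r_\pm^2$, and reading $\omega$ and $\gamma_0$ from (8). This includes the four branches found only numerically in Ref. [1].

## III. Straight-coupled bi-dimers

### A. Solutions for stationary modes

Put $m_j=f(u_j)$, $n_j=f(v_j)$, $\sigma_1=m_1+\bar n_2$ and $\sigma_2=m_2+\bar n_1$. Explicitly, $\sigma_1=2\omega-\chi(u_1+v_2)+i\gamma_2(u_1-v_2)$, and similarly for $\sigma_2$.

**Theorem 1.** A mode is $\mathcal{PT}$-invariant, and so is given by Section II, if and only if $P_A=P_B$. If $P_A\ne P_B$, number the dimers so that $u_2\ne v_1$. The modes are then exactly the following.

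1. *No empty site.* The intensities are any positive numbers satisfying
$$
Z_1f(S_1)=Z_2\overline{f(S_2)},\qquad u_1v_2|\sigma_1|^2=u_2v_1|\sigma_2|^2.\tag{10}
$$
With $h=n_2v_2\sigma_1/\sigma_2$, the couplings and phases are given by
$$
k_1B_1=\frac{h-m_1v_1}{u_2-v_1}A_1,\qquad k_2A_2=\frac{m_1u_2-h}{u_2-v_1}A_1,\qquad B_2=\frac{\sigma_2A_2B_1}{\sigma_1A_1}.\tag{11}
$$
Choices that give a vanishing coupling are discarded. There are two cases.

   (a) If $Z_1\ne Z_2$, the first condition in (10) means
   $$g=\frac{Z_1S_1+Z_2S_2}{Z_1+Z_2},\qquad \omega=\chi\,\frac{Z_1S_1-Z_2S_2}{Z_1-Z_2},$$
   and the second is a linear equation for $\chi^2/\gamma_2^2$.

   (b) If $Z_1=Z_2=Z$, either the mode is uniform, or $\chi=0$ and
   $$
   \begin{gathered}
   u_{1,2}=\tfrac12(g+Z)\mp d,\qquad v_{1,2}=\tfrac12(g-Z)\mp d,\\
   Z^2=\tfrac12g^2-2k_2^2,\qquad d^2=\tfrac18(g^2+4k_2^2-8k_1^2),\qquad \omega^2=2k_1^2-\tfrac14g^2.
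   \end{gathered}\tag{12}
   $$
   The branch (12) exists for $g>2k_2$ and $8k_1^2-4k_2^2<g^2\le8k_1^2$, with the endpoint excluded if $k_1=k_2$.

2. *An empty site.* Then $\chi=\omega=0$ and $k_1=k_2$. Up to the $\mathcal{PT}$ map, $A_2=0$, $B_2=-A_1$ and $k_1B_1=-i(g-u_1)A_1$, where $(g-u_1)^2u_1=k_1^2g$.

**Proof.** The stationary equations are the vanishing of
$$
\begin{aligned}
E_1&=m_1A_1-k_1B_1-k_2A_2,& E_2&=m_2A_2-k_1B_2-k_2A_1,\\
F_1&=\bar n_1B_1-k_1A_1-k_2B_2,& F_2&=\bar n_2B_2-k_1A_2-k_2B_1.
\end{aligned}
$$
Since $uf(u)-vf(v)=(u-v)f(u+v)$, any fields satisfy
$$
\bar A_1E_1-B_1\bar F_1=Z_1f(S_1)-k_2(\bar A_1A_2-B_1\bar B_2).\tag{13}
$$
They also satisfy two identities from which the couplings drop out:
$$
\begin{aligned}
\bar A_1E_1-B_1\bar F_1-A_2\bar E_2+\bar B_2F_2&=Z_1f(S_1)-Z_2\overline{f(S_2)},\\
B_2E_1+A_1F_2-B_1E_2-A_2F_1&=\sigma_1A_1B_2-\sigma_2A_2B_1.
\end{aligned}\tag{14}
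$$
So every mode obeys (10), as well as $\sigma_1A_1B_2=\sigma_2A_2B_1$.

*Equal powers.* Invariance clearly implies $P_A=P_B$. Conversely, if $Z_1=-Z_2$, the imaginary part of (10) gives $Z_1(S_1-S_2)=0$. If $Z_1=0$, then (13) gives $\bar A_1A_2=B_1\bar B_2$, so $B=e^{i\alpha}\bar A$. Otherwise $u_1=v_2\ne u_2=v_1$, and we write $B_1=e^{i\alpha_1}\bar A_2$, $B_2=e^{i\alpha_2}\bar A_1$. Invariance is immediate if $A_1A_2=0$. If not, comparing $E_1$ with $\bar F_2$, and $E_2$ with $\bar F_1$, gives $m_j(e^{i\alpha_1}-e^{i\alpha_2})=0$ for both $j$. As $m_1\ne m_2$, the two phases coincide.

*No empty site.* Here $\sigma_2\neq0$, and hence $\sigma_1\ne0$. Multiply $\bar F_2=0$ by $A_2B_1$ and use $\sigma_1A_1B_2=\sigma_2A_2B_1$. Together with $E_1=0$, this gives
$$
k_1B_1+k_2A_2=m_1A_1,\qquad u_2k_1B_1+v_1k_2A_2=hA_1,
$$
whose solution is (11).

Conversely, assume (10). Choose $k_1,k_2$ so that (11) gives $|B_1|^2=v_1$ and $|A_2|^2=u_2$. Then $|B_2|^2=v_2$ by (10), and $E_1=F_2=0$. The identities (14) become
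$$
\bar A_2E_2+\bar B_1F_1=0,\qquad B_1E_2+A_2F_1=0.
$$
Their determinant is $u_2-v_1\neq0$, so $E_2=F_1=0$. Case (a) follows by separating real and imaginary parts in (10).

For case (b) we use two consequences of the stationary equations:
$$
k_1^2-k_2^2=\frac{|n_2|^2v_2-|m_1|^2u_1}{u_2-v_1},\qquad e_1A_1=k_2\sigma_2A_2,\tag{15}
$$
where $e_j=m_j\bar n_j+k_2^2-k_1^2$. The first compares the moduli in $E_1=0$ and $F_2=0$. The second results from eliminating $B$, and also holds with the indices exchanged.

The first condition in (10) gives the form of the intensities in (12), together with $\chi d=0$. If $d=0$, then (15) yields $A_1^2=A_2^2$, and the mode is uniform. If $d\ne0$, then $\chi=0$ and $\sigma_{1,2}=2\omega+i(Z\mp2d)$. The second condition in (10) becomes
$$
g^2=2Z^2+8d^2+4\omega^2.
$$
Equivalently, $|\sigma_2|^2=4u_1v_2$ and $|\sigma_1|^2=4u_2v_1$. Since $u_1+v_2=u_2+v_1=g$, the intensities are positive whenever $\sigma_1\sigma_2\neq0$.

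The first relation in (15) now gives $k_1^2-k_2^2=Z^2/4-d^2$. Hence $e_1=2\omega^2+4d^2+gd+i\omega Z$, and $|e_1|^2=4(\omega^2+2d^2)u_2v_2$. The second relation then gives $k_2^2=\omega^2+2d^2$. These three equations for $g,k_1,k_2$ are equivalent to (12).

*An empty site.* If $A_1B_2=0$, then $A_2B_1=0$, and $E_1=0$ or $F_2=0$ forces $A_2=B_1=0$. This contradicts $u_2\ne v_1$. Up to the $\mathcal{PT}$ map we therefore have $A_2=0$. Then $\sigma_1=0$, so $u_1=v_2$ and $\omega=\chi u_1$. The equation $E_2=0$ gives $k_1=k_2$ and $B_2=-A_1$, and $F_1=0$ gives $v_1=g$ and $\omega=\chi g$. The equation $E_1=0$ requires $u_1\ne g$, so $\chi=0$, and it yields the stated formulas. These also satisfy $F_2=0$. ∎

### B. Stability of the stationary modes

For uniform modes $\delta=0$. We have $\epsilon=-2k_2$ for the symmetric mode and $\epsilon=2k_2$ for the antisymmetric one. By (7), the mode (4) with $Z>0$ is exponentially stable if and only if
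$$
\begin{aligned}
&\epsilon^2\left[(1-4\chi^2)Z^2+\epsilon^2-4k_1^2\right]+2\epsilon\chi gZ^2>0,\\
&(1+8\gamma_2^2)Z^4-8\epsilon\chi gZ^2+16\epsilon^2(Z^2+k_1^2)>0.
\end{aligned}\tag{16}
$$
At $\chi=0$ this reduces, for both modes, to
$$
\gamma_0^2>8k_1^2-4k_2^2.\tag{17}
$$
The branch (12) bifurcates at this threshold. The criterion (16) applies, sector by sector, to any lattice with $K=k_1$. For the cube formed by four dimers on a square, the symmetric and staggered modes have $|\epsilon|=2k_2$ and $4k_2$, so their threshold at $\chi=0$ is again (17).

Ref. [1] used $k_1=1$, $k_2=\omega=0.1$ and $\chi=0$. For these values (17) gives $\gamma_0=2.82$. Equation (5) gives the instability onsets $\gamma_0=k_1+k_2^2/k_1=1.01$ and $\gamma_0=2\sqrt{k_1^2-4k_2^2}-2k_2=1.76$ for the lower symmetric and antisymmetric branches. All three agree with the ends of the stability intervals computed there.

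Below the threshold (17), attractors of a different kind appear.

**Theorem 2.** Let $\chi=0$. Exponentially stable modes with $P_A>P_B$ and $Z_1\ne Z_2$, which break both symmetries, exist

1. for each $\gamma_0\in(2k_1,2\sqrt2k_1)$ and all sufficiently small $k_2$;
2. for each $k_2<k_1/\sqrt2$ and all $\gamma_0$ in an interval with right end $2\sqrt2k_1$.

In the second case they coexist with both uniform attractors.

**Proof.** Put $\omega=0$, $a=(x_1,ix_2)$ and $b=(y_1,iy_2)$ in (3). Real vectors $X=(x_1,x_2,y_1,y_2)$ form an invariant subspace. At a real equilibrium, real and imaginary perturbations are governed by $M_3$ and $M_1$, respectively, where
$$
M_s=\begin{pmatrix}g-su_1&k_2&k_1&0\\-k_2&g-su_2&0&k_1\\-k_1&0&sv_1-g&k_2\\0&-k_1&-k_2&sv_2-g\end{pmatrix}.
$$
The equilibrium equation is $M_1X=0$. The characteristic polynomial is
$$
\mathcal D_s=\prod_{j=1,2}\left[\lambda^2+sZ_j\lambda+k_1^2-k_2^2-(g-su_j)(g-sv_j)\right]+k_2^2\,[2\lambda+s(u_1-v_2)]\,[2\lambda+s(u_2-v_1)].
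$$

We know real equilibria on two intersecting segments of the $(g,k_2)$ plane.

* On $k_2=0$, $g>2k_1$, take two identical dimers (4) with $Z>0$ and $x_j>0$. Then $\mathcal D_3=(\lambda+Z)^2(\lambda+2Z)^2$.
* On $g=2\sqrt2k_1$, $0<k_2<k_1/\sqrt2$, take (12) with $Z>0$ and $d=-k_2/\sqrt2$. By (11) and (15) it is real, and it joins the first family as $k_2\to0$. Substitution gives
$$
\mathcal D_3=[\lambda^2+3Z\lambda+(g+4k_2)(g-2k_2)]\,[\lambda^2+3Z\lambda+(g-4k_2)(g+2k_2)].
$$

On both segments the roots of $\mathcal D_3$ have negative real parts, since $g>4k_2$. Also $\mathcal D_1=\lambda^2(\lambda+Z)^2$, $u_2>v_1$ and $x_1y_2<0$. By the implicit function theorem, the equilibrium continues to a neighborhood of the segments. Its stability there is decided by one small real eigenvalue $\lambda_*$ of $M_1$, whose sign is opposite to that of $\mathcal D_1'(0)$.

Let $\mathcal J=\operatorname{diag}(1,-1,-1,1)$. The matrix $\mathcal JM_1$ is symmetric and annihilates $X$, and its $(1,4)$ cofactor is $-k_1k_2(u_2-v_1)$. Its adjugate is a multiple of $XX^T$, so
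$$
\mathcal D_1'(0)=\frac{k_1k_2(u_2-v_1)(Z_1-Z_2)}{x_1y_2}.
$$
Thus, for $k_2>0$, $\lambda_*$ has the sign of $Z_1-Z_2$. By Theorem 1, a mode with $\omega=0$ can have $Z_1=Z_2\ne0$ only at $g^2=8k_1^2$. The sign is therefore constant on the connected part of a thin neighborhood where $k_2>0$ and $g^2<8k_1^2$.

It remains to find this sign at small $k_2$. To first order, the first dimer obeys
$$
(g+k_2-u_1)u_1=(g-k_2-v_1)v_1,\qquad (g+k_2-u_1)(g-k_2-v_1)=k_1^2,
$$
and the second obeys the same equations with $k_2\to-k_2$. Hence $S_1=g+k_2g/Z$ and $Z_1=Z+k_2(2-g^2/Z^2)$ to first order, where $Z^2=g^2-4k_1^2$. It follows that
$$
Z_1-Z_2=2k_2\,\frac{g^2-8k_1^2}{Z^2}+O(k_2^2)<0.
$$
This proves stability. Coexistence follows from (17). ∎

## IV. Cross-coupled bi-dimers

### A. Solutions for stationary modes

Renumbering the $B$ sites, we may assume $k_1\ge k_2$. Put $k_\pm=k_1\pm k_2$, $q(\eta)=3\eta^2-2\eta+3$, and
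$$
w_1=\tfrac13\Big(5k_1+\sqrt{16k_1^2+9k_2^2}\Big),\qquad w_2=\tfrac13\Big(5k_2+\sqrt{16k_2^2+9k_1^2}\Big).
$$

**Theorem 3.** A mode is $\mathcal{PT}$-invariant if and only if $P_A=P_B$. Every other mode has $\omega=\chi g$ and, up to a phase, real $a=x$ and $b=y$. The nonuniform ones correspond to the real solutions of
$$
\eta w=k_-,\qquad 16g^2(1-\eta^2)=q^2(w^2-k_+^2)\tag{18}
$$
that lie on one of five arcs:
$$
w>w_1;\qquad w<-w_2;\qquad \eta<-1;\qquad 1<\eta<w_2/k_+;\qquad \eta>3.\tag{19}
$$
Each such solution gives four modes, $x_{1,2}=x_+\pm x_-$ and $y_{1,2}=y_+\pm y_-$, where
$$
\begin{gathered}
(x_++iy_+)^2=\tfrac14(3\eta-1)(\Theta-ik_+),\qquad (x_-+iy_-)^2=\tfrac14(3-\eta)(\Theta-iw),\\
\Theta^2=g^2(5\eta-3)^2/q^2-k_+^2.
\end{gathered}\tag{20}
$$
There are at most 24 of these modes, and exactly 24 for large $g$.

The theorem includes the hypersymmetric quadrimer $k_1=k_2$, and it answers the question left open in Ref. [1]. These branches could not appear at the values $\chi=0$, $\omega=0.1$ used there.

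**Proof.** Equations (2) give $u_jf(u_j)=\bar A_j(KB)_j$ and $v_jf(v_j)=B_j(K\bar A)_j$. The two right-hand sides have equal sums over $j$, so
$$
(\omega-i\gamma_0)(P_A-P_B)=\nu\sum_j(u_j^2-v_j^2).
$$
If $P_A=P_B$, then $\{u_1,u_2\}=\{v_1,v_2\}$. When $u_j=v_j$, subtracting the two equations with $j=1$ gives $\bar A_1B_2=\bar A_2B_1$, so $B=e^{i\alpha}\bar A$. The other matching gives $B=e^{i\alpha}\Sigma\bar A$ in the same way.

If $P_A\ne P_B$, then $(\omega-i\gamma_0)/\nu$ is real, which means $\omega=\chi g$. By (3), $(a,b)$ lies in the kernel of the real symmetric matrix $H_1$, where
$$
H_s=\begin{pmatrix}\operatorname{diag}(g-su_j)&K\\K&\operatorname{diag}(g-sv_j)\end{pmatrix}.
$$
The $(1,2)$ and $(3,4)$ cofactors of $H_1$ are
$$
k_1k_2(2g-P_B)\quad\text{and}\quad k_1k_2(2g-P_A).\tag{21}
$$
They cannot both vanish. The kernel is thus one-dimensional, and the mode is real up to a phase.

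The stationary equations now read
$$
(g-x_\pm^2-3x_\mp^2)x_\pm+k_\pm y_\pm=0,\qquad (g-y_\pm^2-3y_\mp^2)y_\pm+k_\pm x_\pm=0.\tag{22}
$$
Set $R_\pm=x_\pm^2+y_\pm^2$, $D_\pm=x_\pm^2-y_\pm^2$ and $p_\pm=x_\pm y_\pm$. Combining each pair in (22) with the weights $(y_\pm,-x_\pm)$ and $(x_\pm,-y_\pm)$ gives
$$
(p_\pm+k_\pm)D_\pm+3p_\pm D_\mp=0,\qquad (2g-2R_\pm-3R_\mp)D_\pm=3R_\pm D_\mp.\tag{23}
$$
We have $2(D_++D_-)=P_A-P_B\ne0$. If one of $D_\pm$ vanishes, so does the corresponding $R_\pm$, and the mode is uniform. Otherwise (23) is equivalent to (22), because the weights have determinant $\pm D_\pm\neq0$.

Equations (23) are linear in $p_\pm$ and $R_\pm$, and they exclude $D_-/D_+=-1/3$. We may therefore write
$$
D_+=\tfrac14(3\eta-1)\Theta,\qquad D_-=\tfrac14(3-\eta)\Theta,
$$
with $\Theta\ne0$ and $\eta\neq1/3,3$. Define $w$ by $p_-=w(\eta-3)/8$. Then (23) is equivalent to $\eta w=k_-$ together with
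$$
p_+=\frac{k_+(1-3\eta)}8,\qquad R_+=\frac{g(5\eta-3)(3\eta-1)}{4q},\qquad R_-=\frac{g(3-\eta)(5-3\eta)}{4q}.
$$
The constraints $D_\pm^2=R_\pm^2-4p_\pm^2$ become
$$
\Theta^2=g^2(5\eta-3)^2/q^2-k_+^2=g^2(5-3\eta)^2/q^2-w^2.
$$
This gives (18) and (20). Note that (18) excludes $\eta=\pm1$.

Real fields exist exactly when $R_\pm>0$ and $\Theta^2>0$. Eliminating $g$, these conditions are
$$
\eta\notin[\tfrac13,\tfrac35]\cup[\tfrac53,3],\qquad \frac{w^2(5\eta-3)^2-k_+^2(5-3\eta)^2}{1-\eta^2}>0.
$$
On the ranges $\eta<-1$, $3/5<\eta<1$ and $\eta>3$ we have $|\eta(5-3\eta)|>|5\eta-3|$. Since $|\eta w|=k_-<k_+$, the condition holds on the first and third ranges and fails on the second. On the other ranges it reduces to a quadratic inequality:

* for $-1<\eta<1/3$ and $w>0$, to $3w^2-10k_1w+3k_+k_->0$;
* for $-1<\eta<1/3$ and $w<0$, to $3w^2+10k_2w-3k_+k_->0$;
* for $1<\eta<5/3$, to $3k_+\eta^2-10k_2\eta-3k_-<0$.

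These give the remaining three arcs in (19).

The sign of $\Theta$ and the relative sign of the two square roots in (20) give four modes. For $k_->0$, (18) is a sextic in $\eta$. For $k_-=0$ it splits into a quartic in $\eta$ and a quadratic in $w$. Finally, $g\to\infty$ at six ends of the arcs, namely $w\to\pm\infty$, $\eta\to\pm\infty$ and $\eta\to\pm1$. So all six roots are admissible for large $g$. ∎

### B. Stability of the stationary modes

For any lattice with $L=0$ we have $\epsilon=0$, $c_1=Z^2+2\delta$ and $c_0=\delta(2Z^2+\delta)$. If $\delta<0$, there is a root $\mu>0$, and hence a positive eigenvalue. By (7), the mode (4) with $Z>0$ is exponentially stable if and only if every other sector satisfies
$$
\delta>0,\qquad 4\delta(\chi^2-3\gamma_2^2)<Z^2(\chi^2+9\gamma_2^2).\tag{24}
$$
Thus only the pattern with the *weakest* effective coupling can be exponentially stable. For $|\chi|\le\sqrt3\gamma_2$ it is stable throughout its range of existence. In the cross-coupled cube, $K$ has eigenvalues $k_1\pm2k_2,k_1,k_1$, so the staggered mode is exponentially stable exactly when $k_2<k_1$ and (24) holds with $\delta=8k_1k_2$.

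In the bi-dimer, $\delta=4k_1k_2$ for the antisymmetric mode and $\delta=-4k_1k_2$ for the symmetric one. The symmetric $\mathcal{PT}$-broken mode is therefore always unstable. At $\chi=0$ it has the eigenvalue $\frac12\big(\sqrt{Z^2+16k_1k_2}-Z\big)$. The state with $u\simeq3.67$ and $v\simeq0.33$, reported in Ref. [1] as a stable outcome of the evolution, is this mode at $g=4$. It attracts within the symmetric subspace, but it is a saddle of the full system, with the slow growth rate $0.116$.

**Theorem 4.** Let $\chi=0$. If $\gamma_0>2|k_1-k_2|$, the antisymmetric mode (4) with $Z>0$ is the only stationary attractor, and every other $\mathcal{PT}$-broken mode is exponentially unstable. If $\gamma_0\le2|k_1-k_2|$, no stationary mode is an attractor.

**Proof.** By Section II A and (24), only the modes (20) with $P_A>P_B$ remain to be considered. Let $J=\operatorname{diag}(1,1,-1,-1)$ and $X=(x,y)$. Real and imaginary perturbations are governed by $JH_3$ and $JH_1$.

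*The arcs with $|\eta|>1$.* The adjugate of $H_1$ is $\vartheta XX^T$ for some $\vartheta$. Subtracting the cofactors (21) gives $\vartheta(D_+-D_-)=2k_1k_2(D_++D_-)$, so
$$
\vartheta=k_1k_2\frac{\eta+1}{\eta-1}>0.
$$
Therefore $\det(\lambda-JH_1)=-\vartheta(P_A-P_B)\lambda+O(\lambda^2)$ is negative for small $\lambda>0$. This monic polynomial must have a positive root.

*The arcs $w>w_1$ and $w<-w_2$.* Here $|\eta|<1$ and $|w|>k_+$. Regard $g^2$ as a function of $w$ through (18). Then
$$
\frac w2\frac{d\ln g^2}{dw}=\frac{k_+^2-k_-^2}{(w^2-k_+^2)(1-\eta^2)}+\frac{3(1-\eta^2)}{q}>0.\tag{25}
$$

We claim that $H_3$ is nonsingular. A vector in its kernel solves the linearization of (22) at fixed $g$. Every step leading from (22) to (18) is smooth and invertible at the mode, so this vector induces a solution of the linearization of (18). By (25), the variations of $w$ and $\eta$ vanish. So do those of $\Theta$, $D_\pm$ and $p_\pm$. Since $(x_\pm+iy_\pm)^2=D_\pm+2ip_\pm\ne0$, the vector is zero.

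Hence $\det H_3$ has a constant sign along each arc, which we compute as $|w|\to\infty$. In this limit $\eta\to0$, and $\Theta/g\to1$ because $P_A>P_B$. By (20), $x_+^2/g\to0$, $x_-^2/g\to1$ and $y_\pm^2/g\to1/4$. Three intensities are thus asymptotic to $g$, and the fourth is $o(g)$. It follows that $\det H_3/g^4\to-8$. So $\det(\lambda-JH_3)$ is negative at $\lambda=0$ and has a positive root. ∎

## V. Evolution: blowup and convergence

Let $\mathcal A=\max_j|\psi_{A,j}|$ and $\mathcal B=\max_j|\psi_{B,j}|$. Let $k$ and $l$ be the largest absolute row sums of $K$ and $L$, and put $\mathcal R^2=(\gamma_0+k+l)/\gamma_2$.

**Theorem 5.**

1. For any $N$, each solution of (1) does one of two things. Either it exists for all $t>0$ and $\limsup_{t\to\infty}\max(\mathcal A,\mathcal B)\le\mathcal R$, or it blows up at a finite time $T$, with $\mathcal A$ bounded and $\mathcal B^2\sim[2\gamma_2(T-t)]^{-1}$. Blowup occurs exactly when $\mathcal B>\mathcal R$ and $\mathcal B\ge\mathcal A$ at some time.

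2. For either bi-dimer, fix $\varphi,k_1,k_2$ and let $g$ be sufficiently large. Then almost every solution either blows up or converges, up to its phase, to a mode (4) with $Z>0$. In the cross-coupled system this mode is antisymmetric. In the straight-coupled system it is antisymmetric for $\chi>0$, symmetric for $\chi<0$, and either one for $\chi=0$.

In particular, unbounded growth is never exponential, and the singularity always forms at a site with linear *loss*.

**Proof of part 1.** For almost every $t$,
$$
\dot{\mathcal A}\le(\gamma_0+l-\gamma_2\mathcal A^2)\mathcal A+k\mathcal B,\qquad \big|\dot{\mathcal B}-(\gamma_2\mathcal B^2-\gamma_0)\mathcal B\big|\le l\mathcal B+k\mathcal A.
$$
Near a point with $\mathcal A=\mathcal B>\mathcal R$, $\mathcal A$ decreases and $\mathcal B$ increases. In the region $\{\mathcal B>\mathcal R,\ \mathcal B\ge\mathcal A\}$ we have $\dot{\mathcal B}\ge\gamma_2(\mathcal B^2-\mathcal R^2)\mathcal B$. The region is therefore forward invariant, and solutions in it blow up in finite time. There $\frac{d}{dt}\mathcal B^{-2}=-2\gamma_2+O(\mathcal B^{-2})$, which gives the rate. Since $\mathcal B$ is integrable up to $T$, $\mathcal A$ stays bounded.

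Suppose a solution never enters this region. Whenever $\max(\mathcal A,\mathcal B)>\mathcal R$, the maximum equals $\mathcal A$ and obeys $\dot{\mathcal A}\le-\gamma_2(\mathcal A^2-\mathcal R^2)\mathcal A$. This gives the first alternative.

**Proof of part 2.** We use the persistence theorem for compact normally hyperbolic manifolds [11, 12]. Such a manifold has a neighborhood $U$ in which every $C^1$-close flow has a unique $C^1$-close invariant manifold, containing all orbits that stay in $U$ for all time. The orbits that stay in $U$ for $t\ge0$ form its local stable manifold. This is a $C^1$ manifold whose codimension is the number of unstable normal directions, and it is invariantly fibered by $C^1$ strong stable leaves.

In (3) take $\Omega=0$, divide the fields by $\sqrt g$, and use the time $gt$. The couplings become $O(1/g)$. Without them there are 16 normally hyperbolic tori of equilibria, obtained by placing each site at the origin or on the unit circle. Only $\mathbb T=\{|a_1|=|a_2|=1,\ b=0\}$ has no unstable normal direction.

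By part 1, along a global solution each modulus eventually satisfies
$$
r\le1+O(1/g),\qquad \dot r=\pm\gamma_2(1-r^2)r+O(1/g).
$$
For fixed small $\varepsilon$ and large $g$, it can cross $[\varepsilon,1-\varepsilon]$ at most once. So the solution eventually stays near one torus, and lies on the stable manifold of its continuation. Fifteen of these manifolds have positive codimension, and the initial data that reach them form a null set.

Modulo the phase, the continuation of $\mathbb T$ is a circle parametrized by $\arg(A_2/A_1)$. The equilibria on it are stationary modes with $P_A>P_B$, and they include both uniform modes. We identify the flow on this circle in each case.

* *Cross-coupled.* By Theorem 3, $A_2/A_1$ is real at an equilibrium, so only the two uniform modes occur. The antisymmetric one is attracting by (24), and so it attracts all other nonequilibrium points of the circle.

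* *Straight-coupled, $\chi=0$.* For $g^2>8k_1^2$, Theorem 1 shows that any other equilibrium has $\omega=0$, and then $A_2/A_1$ is imaginary by (15). Each arc between the uniform modes thus contains at most one equilibrium. Both uniform modes are attracting by (17), so they attract all nonequilibrium points.

* *Straight-coupled, $\chi\ne0$.* Let $\theta$ be the difference of the two quantities $\arg a_j-\tan\varphi\,\ln|a_j|$. The on-site terms drop out of its evolution. In the original time, $\dot\theta=2k_2\tan\varphi\,\sin\theta+o(1)$ on the circle, with the error small in $C^1$. There are exactly two equilibria, and the attracting one is as stated.

In each case at most two points of the circle fail to converge to the stated modes. The strong stable leaves over their phase orbits form a set of codimension one, which is again null. ∎

## VI. Conclusion

The stationary modes of both bi-dimers are now known for all values of the gain, the couplings and the Kerr coefficient. The branches that break both symmetries play different roles in the two systems. Without the Kerr term, they supply attractors in the straight-coupled system and are all unstable in the cross-coupled one. The stability criteria for uniform modes also cover the cubes and lattices proposed in Ref. [1].

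Several questions remain. We have not determined the stability of every asymmetric mode of the straight-coupled system, nor of the cross-coupled system with $\chi\ne0$. The neutral stability of nonuniform $\mathcal{PT}$-invariant modes is not treated. The gain threshold in part 2 of Theorem 5 is not explicit.
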